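\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\ep{\varepsilon}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\W{\mathcal{W}}
\def\G{\mathcal{G}}

\title[The wavenumbers of spiral waves in $\lambda-\omega$ systems]{On the wavenumbers of spiral waves in $\lambda-\omega$ systems: flatness, uniqueness and a second family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spiral waves of $\lambda-\omega$ systems with a small twist parameter $q$. Aguareles, Baldom\`a and Seara found a formal power series solution whose asymptotic wavenumber vanishes to all orders. We prove that it is the Taylor series of a smooth family of solutions, and we determine how far this family is the only one. If $\omega$ is decreasing, no other spiral has a wavenumber below $k_E-C/|\log q|$, where $k_E$ is the Eckhaus wavenumber. This is optimal up to the value of $C$: for every small $q$ there are at least $c/q$ further spirals, with wavenumbers $k_E-c_*/|\log q|+O(|\log q|^{-2})$. For the complex Ginzburg--Landau equation, $k_E=1/\sqrt3$ and $c_*=2/7$.
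\end{abstract}
\maketitle

\section{Introduction}

Oscillatory media close to a Hopf bifurcation are modelled by $\lambda-\omega$ systems, whose rotational symmetry reduces the search for spiral waves to ordinary differential equations. In complex notation, and after removing a constant frequency, such a system is
\[
\partial_t \mathsf{u}=\Delta \mathsf{u}+\big(\lambda(|\mathsf{u}|)+\ii q\,\omega(|\mathsf{u}|)\big)\mathsf{u}\qquad\text{on }\R^2,
\]
where $q$ is the twist parameter. Fix an integer $n\ge1$. In polar coordinates, a rigidly rotating wave with $n$ arms has the form $\mathsf{u}=f(r)\exp\ii\big(q\Omega t+n\phi-\int_0^rv\big)$, where
\begin{align}
0&=f''+\frac{f'}{r}-\frac{n^2}{r^2}f+f(\lambda(f)-v^2),\label{eqf}\\
0&=fv'+\frac{fv}{r}+2f'v+qf(\Omega-\omega(f)).\label{eqv}
\end{align}
We impose the boundary conditions of \cite{ABS1}:
\begin{gather}
f(0)=v(0)=0,\qquad f>0\ \text{ for }r>0,\qquad \lim_{r\to\infty}(f,f',v)=(f_\infty,0,v_\infty)\in\R^3,\label{bc}\\
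v\text{ does not change sign.}\label{sign}
\end{gather}
A \emph{spiral} is a triple $(f,v,\Omega)$ satisfying \eqref{eqf}--\eqref{sign}, and $v_\infty$ is its \emph{asymptotic wavenumber}. Our hypotheses are the following.
\begin{itemize}
\item[(A1)] $\lambda,\omega\in C^\infty(\R)$, $\lambda(0)=1$, $\lambda(1)=0$ and $d:=-\lambda'(1)>0$.
\item[(A2)] $(x\lambda(x))''<0$ for $x>0$.
\item[(A3)] $\omega'(x)<0$ for $0<x\le1$.
\end{itemize}
The first two come from \cite{ABS1}, and monotonicity of $\omega$ is assumed in \cite{KH}. All three hold for the complex Ginzburg--Landau equation, where $\lambda=1-x^2$ and $\omega=-x^2$.

Kopell and Howard \cite{KH} proved that a spiral exists when $q$ is small. Greenberg \cite{Gr} and Hagan \cite{Ha} studied it by perturbation methods, and Hagan predicted that its wavenumber is exponentially small. Under (A1)--(A2), the main theorem of Aguareles, Baldom\`a and Seara \cite{ABS1} states that there is exactly one formal solution
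\begin{equation}\label{formal}
f=\sum_{m\ge0}f_m(r)q^{2m},\qquad v=q\sum_{m\ge0}v_m(r)q^{2m},\qquad \Omega=\sum_{m\ge0}\Omega_mq^{2m}
\end{equation}
with bounded coefficients vanishing at the origin and with $f_0>0$, $f_0(\infty)=1$. It satisfies $\Omega_0=\omega(1)$, $\Omega_m=0$ for $m\ge1$, and $v_m(\infty)=0$ for all $m$. From this they infer that the wavenumber is a flat function of $q$. The same authors later proved Hagan's formula for the Ginzburg--Landau equation \cite{ABS2}: they construct a spiral with $v_\infty=Cq^{-1}e^{-\pi/(2nq)}(1+O(1/|\log q|))$.

These expansions describe solutions close to the vortex $f_0$. Here we ask whether flatness holds for \emph{all} spirals, with no assumption that $f$ is monotone, that it is close to $f_0$, or that it has an expansion in $q$. The answer is governed by the Eckhaus wavenumber $k_E$, a constant independent of $q$. Below $k_E-C/|\log q|$ there is exactly one spiral. It is smooth in $q$ up to $q=0$, and \eqref{formal} is its Taylor series. At a distance of order $1/|\log q|$ below $k_E$ there are many others, for every system satisfying (A1)--(A3).

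In particular, the conditions \eqref{bc}--\eqref{sign} alone do not force the wavenumber to be flat or unique, even for the Ginzburg--Landau equation. Statements to that effect, such as those in the introduction of \cite{ABS1} and the ``only if'' in \cite[Theorem 1.3]{ABS2} (arXiv version), need a restriction on the class of solutions. The formal theorem of \cite{ABS1} and the asymptotic formula of \cite{ABS2} are not affected.

Section \ref{sec:main} contains the statements and some identities. In Section \ref{sec:flat} we construct the flat family, in Section \ref{sec:gap} we prove its uniqueness, and in Section \ref{sec:second} we construct the second family.

\section{Main results: the set of wavenumbers}\label{sec:main}

Throughout, $L=\log(1/q)$. The letters $c,C$ denote positive constants independent of $q$, and $X\asymp Y$ means $cY\le X\le CY$. We use the following properties of the leading terms of \eqref{formal}, see \cite{AB} and \cite[Proposition 3.2]{ABS1}. The function $f_0$ solves \eqref{eqf} with $v=0$, it increases from $0$ to $1$, and as $r\to\infty$
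\[
1-f_0=\frac{n^2}{dr^2}+O(r^{-4}),\qquad f_0'=O(r^{-3}),\qquad f_0''=O(r^{-4}),\qquad v_0=O\Big(\frac{\log r}r\Big).
\]
Here $v_0=(rf_0^2)^{-1}\int_0^rtf_0^2(\omega(f_0)-\omega(1))\,dt$. We begin with an elementary lemma, proved in Section \ref{sec:id}.

\begin{lemma}\label{lem:basic}
Assume (A1)--(A3) and $0<q\le1$. Every spiral with $|v_\infty|<1$ satisfies
\[
\lambda(f_\infty)=v_\infty^2,\qquad \Omega=\omega(f_\infty),\qquad f\le f_0,\qquad v\ge0,\qquad |f'|+fv\le C.
\]
\end{lemma}

A wave train of amplitude $x\in[0,1]$ has wavenumber $v=\sqrt{\lambda(x)}$, so its flux $f^2v$ equals
\[
I(x)=x^2\sqrt{\lambda(x)}.\qquad\text{We have}\quad (I^2)'=x^3S,\quad\text{where}\quad S(x)=4\lambda(x)+x\lambda'(x).
\]
By (A2), $\lambda'<0$ and $S'<0$ for $x>0$. Since $S(0)=4$ and $S(1)=-d$, the function $S$ has a single positive zero $f_E\in(0,1)$, at which $I$ is maximal. The \emph{Eckhaus wavenumber} is $k_E=\sqrt{\lambda(f_E)}$.

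\begin{theorem}[The flat family]\label{thm:flat}
Assume (A1)--(A2) and let $\beta=\omega'(1)/\lambda'(1)$. For $|q|$ small there is a solution $(f,v,\Omega)$ of \eqref{eqf}--\eqref{bc} which is a $C^\infty$ function of $q$ in the supremum norm on $[0,\infty)$, and whose Taylor series at $q=0$ is \eqref{formal}. In particular $v_\infty$ and $\Omega-\omega(1)$ are smooth and flat. They vanish identically if $\beta=0$, and otherwise
\[
|v_\infty|\asymp |q|^{-1}e^{-\pi/(2n|\beta q|)}.
\]
If (A3) holds and $q>0$, then $v>0$ for $r>0$, so this solution is a spiral.
\end{theorem}

The main results of the paper are the next two theorems.

\begin{theorem}[The gap]\label{thm:gap}
Assume (A1)--(A3). There is $C_0$ such that, for all small $q>0$, the spiral of Theorem \ref{thm:flat} is the only spiral with $|v_\infty|\le k_E-C_0/L$.
\end{theorem}

\begin{theorem}[The second family]\label{thm:second}
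Assume (A1)--(A3). For all small $q>0$ there are at least $c/q$ distinct spirals with
\[
v_\infty=k_E-\frac{c_*}{L}+O(L^{-2}),\qquad c_*=\frac37\,\frac{\lambda'(f_E)}{\omega'(f_E)}\,\big(\omega(0)-\omega(f_E)\big)>0 .
\]
\end{theorem}

\begin{remark}
Let $k_2(q)$ be the infimum of $|v_\infty|$ over all spirals outside the flat family. The two theorems give $k_E-k_2(q)\asymp1/L$. For the Ginzburg--Landau equation $f_E^2=2/3$, and the second family has
\[
v_\infty=\frac1{\sqrt3}-\frac{2}{7\log(1/q)}+O(|\log q|^{-2})
\]
for every number of arms. The modulus of these spirals is small and oscillating in a large core, and it rises to $f_\infty$ at a radius of order $L/q$. This is why an expansion around $f_0$ does not detect them.
\end{remark}

\begin{remark}
We do not determine the best constant $C_0$. We also do not classify the spirals with $v_\infty>k_E-C_0/L$, and we make no claim about stability.
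\end{remark}

\subsection{Basic identities}\label{sec:id}
Let $W(x)=\omega(x)-\Omega$ and $A=f\exp(\ii\int_0^rv)$. Equations \eqref{eqf}--\eqref{eqv} become
\begin{equation}\label{eqA}
A''+\frac{A'}r-\frac{n^2}{r^2}A+\big(\lambda(|A|)-\ii qW(|A|)\big)A=0 .
\end{equation}
By variation of constants, a solution which is bounded near $0$ has the form $A=\alpha r^n(1+O(r^2))$, and this expansion can be differentiated. It is determined by $(\alpha,\Omega,q)$, and $A/r^n$ depends continuously on them. For $\alpha>0$ we call it the \emph{regular solution} of amplitude $\alpha$. We shall use the notation
\begin{gather*}
s=qr,\qquad \rho=rf^2,\qquad J=f^2v,\qquad j=rJ,\qquad n_*=n^2-\tfrac14,\\
\Phi(x)=2\int_0^xt\lambda(t)\,dt,\qquad \Psi=\Phi+x^2\lambda,\qquad B=|(\sqrt r A)'|^2+r\Phi(f).
\end{gather*}
Note that $\Psi'=xS$. The function $Y=\sqrt rA$ satisfies $Y''+(\lambda-\ii qW-n_*/r^2)Y=0$, and $\bar YY'=\rho'/2+\ii j$. Hence
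\begin{align}
j'&=qW(f)\rho,\label{idj}\\
B'&=2qW(f)j+\Phi(f)-f^2\lambda(f)+n_*\rho'/r^2,\label{idB}\\
\rho''/2&=B-r\Psi(f)+n_*\rho/r^2.\label{idrho}
\end{align}
If $f\le1$ and $\Omega$ is bounded, then $B\asymp|Y|^2+|Y'|^2$ and
\begin{equation}\label{gron}
|B'|\le C\big(q+f/r+r^{-2}\big)B .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
If $f_\infty=0$, then $\lambda(f)-v^2\to1-v_\infty^2>0$, and $f$ has zeros by Sturm's theorem. So $f_\infty>0$. The equations show that $f''$ and $v'$ have limits, which must be zero. This gives the two equalities, and $f_\infty\le1$. The quotient $y=f/f_0$ satisfies
\begin{equation}\label{quot}
(rf_0^2y')'=rf_0^2y\,\big(v^2+\lambda(f_0)-\lambda(f)\big).
\end{equation}
It therefore has no maximum larger than $1$ on $[0,\infty)$, so $f\le f_0$. Since $W(0)>0$, \eqref{idj} gives $v>0$ for small $r>0$, and so $v\ge0$ everywhere. Finally, $Ae^{\ii n\phi}$ and its Laplacian are uniformly bounded on $\R^2$, and hence so is its gradient.
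\end{proof}

\section{The flat family: proof of Theorem \ref{thm:flat}}\label{sec:flat}

We solve for the modulus in terms of the phase, and then treat the phase equation as a perturbed Riccati equation. Its linearisation in terms of Bessel functions of imaginary order is the device of \cite{Ha,ABS2}.

Let $\X$ be the space of continuous functions on $[0,\infty)$ with a finite limit. Put $f=f_0e^u$ and $\D h=(rf_0^2h)'/(rf_0^2)$. The system becomes
\begin{equation}\label{sys}
\D u'+u'^2+\lambda(f_0e^u)-\lambda(f_0)=v^2,\qquad \D v+2u'v=q\big(\omega(f_0e^u)-\Omega\big).
\end{equation}

\begin{lemma}\label{lem:L}
Let $\mathcal Lu=-\D u'-f_0\lambda'(f_0)u$. For $h\in\X$ the equation $\mathcal Lu=h$ has a unique bounded solution. It satisfies $u,u'\in\X$, $u'(0)=0$ and
\[
|u(r)|+|u'(r)|\le C\sup_{t\ge0}e^{-c|r-t|}|h(t)|.
\]
\end{lemma}

\begin{proof}
On radial functions in $\R^{2n+2}$, the operator $\mathcal L$ is $-\Delta$ plus lower order terms with bounded coefficients. The function $\psi=1+rf_0'/f_0\ge1$ is bounded in $C^1$, and $\mathcal L\psi=2\lambda(f_0)-f_0\lambda'(f_0)\ge c$. So for small $c'>0$ and every $x_0$, the function $\tilde\psi=\psi\exp(c'\sqrt{1+|x-x_0|^2})$ satisfies $\mathcal L\tilde\psi\ge c\tilde\psi$. The maximum principle and interior gradient estimates give existence, uniqueness and the bound. The translates of $u$ converge to the only bounded solution of $-u''+du=h(\infty)$ on $\R$, which is constant.
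\end{proof}

Suppose first that $\beta=0$, and take $\Omega=\omega(1)$. We work in the space where $(1+r)^2(|u|+|u'|)$ and $(1+r)|v|$ are bounded. There $q(\omega(f_0e^u)-\omega(1))-2u'v=O((1+r)^{-3})$, and $\D^{-1}$ maps such functions to $O((1+r)^{-1})$. After inverting $\mathcal L$ and $\D$ in \eqref{sys}, the implicit function theorem gives a smooth family with $v_\infty=0$. Its Taylor series is identified at the end of Section \ref{sec:smooth}.

If $\beta\neq0$, the symmetries $(q,v)\mapsto(-q,-v)$ and $(\omega,\Omega,v)\mapsto(-\omega,-\Omega,-v)$ allow us to assume $\beta,q>0$. Define
\[
\ep=\beta q,\quad w=v+\ep u',\quad \Omega=\omega(1)+\beta\kappa,\quad U=\frac{\omega(f_0)-\omega(1)}\beta,\quad \gamma=\frac\omega\beta-\lambda .
\]
Then $U=n^2r^{-2}+O(r^{-4})$ and $\gamma'(1)=0$. Adding $\ep$ times the first equation of \eqref{sys} to the second, we get
\begin{equation}\label{eqw}
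\D w=\ep(w^2+U+N-\kappa),\qquad N=\gamma(f_0e^u)-\gamma(f_0)-(1+\ep^2)\Big(\frac{2u'v}{\ep}+u'^2\Big).
\end{equation}
Let $\nu=n\ep$, $R=e^{\pi/(2\nu)}$, $\ell(r)=\min(1+r,R)$ and $\|h\|_a=\sup\ell^a|h|$. The next lemma is proved in Section \ref{sec:ric}.

\begin{lemma}\label{lem:ric}
Let $\ep$ be small, $V\in\X$ and $\|V\|_{9/4}\le1$. There is exactly one pair $(w,\kappa)\in\X\times\R$ with $w(0)=0$, $w(\infty)>0$ and $\D w=\ep(w^2+U+V-\kappa)$. Moreover:
\begin{itemize}
\item[(i)] $\kappa\asymp w(\infty)^2\asymp(\ep R)^{-2}$, $\|w\|_b\le C_b\,\ep$ for every $b<1$, and $w\ge\ep/\ell$ for $r\ge C$.
\item[(ii)] Let $w_1,w_2$ be two such solutions, for possibly different $V$, and let $h\in\X$. The equation $\D y-\ep(w_1+w_2)y+\chi=h$ has a unique solution $(y,\chi)\in\X\times\R$. If $0<b<a-1<1$, then $\|y\|_b+R^{1+b}|\chi|\le C_{a,b}\|h\|_a$.
\item[(iii)] If $(\tilde w,\tilde\kappa)$ solves the same problem for an arbitrary $\tilde V\in\X$, then $|\kappa-\tilde\kappa|\le\sup|V-\tilde V|$.
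\end{itemize}
\end{lemma}

\subsection{Existence}\label{sec:exist}
Put $v=w-\ep u'$ in the first equation of \eqref{sys}. For $\ep$ and $w\in\X$ small, Lemma \ref{lem:L} and the implicit function theorem give a unique solution $u[w]$ which is small in $C^1$, and it is smooth in $(\ep,w)$. Using Lemma \ref{lem:L} with weights and absorbing the terms which are quadratic in $(u,u')$, we obtain
\begin{equation}\label{ubound}
|w|\le m:=m_1\ell^{-b}+m_2\quad\Longrightarrow\quad|u|+|u'|\le Cm^2
\end{equation}
for constants $m_1,m_2\ge0$ and $0\le b\le1$.

Fix a large $M$ and consider the ball $\|w\|_{3/4}\le M\ep$ of $\X$. In the same way, $w\mapsto(u,u')$ has Lipschitz constant $C_M\ep$ on this ball, from $\|\cdot\|_{3/4}$ to $\|\cdot\|_{3/2}$. Since $\gamma'(f_0e^u)=O(\ell^{-3/2})$, it follows that
\[
\|N[w]\|_{9/4}\le C_M\ep^2,\qquad \|N[w_1]-N[w_2]\|_{9/4}\le C_M\ep\|w_1-w_2\|_{3/4}.
\]
Map $w$ to the solution given by Lemma \ref{lem:ric} for $V=N[w]$. By (i) this map preserves the ball, and by (ii) its Lipschitz constant is $O(\ep^2)$. So \emph{for every large $M$ and small $\ep$, equation \eqref{eqw} has exactly one solution in the ball with $w(0)=0$ and $w(\infty)>0$.}

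This solution satisfies \eqref{bc}, with $v_\infty=w(\infty)\asymp(\ep R)^{-1}$. As $|v-w|\le C\ep^3\ell^{-3/2}$, we have $v>0$ for $r\ge C$. Under (A3), $v>0$ also for $0<r\le C$, by \eqref{idj}.

\subsection{Dependence on the parameter $q$}\label{sec:smooth}
By (ii) and the Lipschitz bound for $N$, the linearisation of \eqref{eqw} in $(w,\kappa)$ is an isomorphism from $\{y\in\X:\D y\in\X\}\times\R$ to $\X$. So the solution is smooth for $\ep>0$. Write $w^{[m]},u^{[m]},\chi^{[m]}$ for the $m$-th derivatives of $w,u,\ep\kappa$ in $\ep$. We claim that, as $\ep\to0$,
\begin{equation}\label{der}
\|w^{[m]}\|_b+\|u^{[m]}\|_{2b}+\|(u^{[m]})'\|_{2b}+R^{1+b}|\chi^{[m]}|=O(1)\qquad\text{for all }b\in[3/4,1).
\end{equation}
For $m=0$ this follows from (i) and \eqref{ubound}. For the induction step we differentiate both equations $m$ times, noting that $\ep N$ is a smooth function of $(\ep,u,u',w)$. Every term involving only lower derivatives contains the factor $U$, or a factor coming from $u$ or $u'$, or two factors coming from $w$. It is thus $O(\ell^{-a})$ for every $a<2$. The first equation gives $\|u^{[m]}\|_{2b}+\|(u^{[m]})'\|_{2b}\le C\ep\|w^{[m]}\|_b+C$. The second gives
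\[
|\D w^{[m]}-2\ep ww^{[m]}+\chi^{[m]}|\le C\ep\ell^{-3/4}\big(|u^{[m]}|+|(u^{[m]})'|\big)+C\ep^2\ell^{-3/2}|w^{[m]}|+C\ell^{-a}.
\]
Applying (ii) with $1+b<a<2$ and absorbing $C\ep^2\|w^{[m]}\|_b$ proves \eqref{der}.

By \eqref{der} the family extends smoothly to $\ep=0$, where $u=v=0$, and $\kappa$ and $v_\infty$ are flat. Since $\mathcal L$ and $\D$ are injective on bounded functions, \eqref{sys} with $\Omega=\omega(1)$ determines the Taylor coefficients of $(u,v)$ recursively. By the symmetry $(q,v)\mapsto(-q,-v)$, the series of $u$ is even and that of $v$ is odd. Hence the extension to $q<0$ by this symmetry is smooth. For any $\beta$, the Taylor series is a formal solution of the form \eqref{formal} with bounded coefficients, so it is the one of \cite{ABS1}. This proves Theorem \ref{thm:flat}.

\subsection{Proof of Lemma \ref{lem:ric}}\label{sec:ric}
Put $H=\exp(-\ep\int_0^rw)$. For two solutions with positive limits, the weight $\mu=rf_0^2H_1H_2$ decays exponentially, and
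\[
(\mu(w_1-w_2))'=\ep\mu\,(V_1-V_2-\kappa_1+\kappa_2).
\]
Integration gives uniqueness and (iii). For existence we take $\kappa=x^2/(\ep R)^2$, with $x$ in a compact subset of $(0,\infty)$, and match at $r=\sqrt R$.

For the solution with $w(0)=0$, write $rf_0^2w=n\tan\theta$. We have $w=O(\ep r)$ on $[0,1]$, and $r\theta'=\nu+O(\ep r^{-1/4})$ on $[1,\sqrt R]$. Hence
\begin{equation}\label{theta}
\theta=\nu\log r+O(\ep)\ \text{ on }[1,\sqrt R],\qquad \theta(\sqrt R)=\pi/4+O(\ep).
\end{equation}
For $r\ge\sqrt R$ we use the linear equation satisfied by $\tilde H=f_0H$:
\[
\tilde H''+\tilde H'/r=\big(x^2R^{-2}-\nu^2r^{-2}+O(\ell^{-9/4})\big)\tilde H .
\]
Its coefficient lies between the two functions $x_\pm^2R^{-2}-\nu_\pm^2r^{-2}$, where $x_\pm^2=x^2\pm R^{-1/9}$ and $\nu_\pm^2=\nu^2\mp R^{-1/9}$. We recall two facts on modified Bessel functions, which follow from their integral and series representations \cite[\S9.6]{AS}. As $\nu\to0$, the ratios $K_{\ii\nu}/K_0$ and $K'_{\ii\nu}/K_0'$ tend to $1$ uniformly on $[c,\infty)$. If $z$ is small and $\varphi:=\nu\log(2/z)+\arg\Gamma(1+\ii\nu)\le\pi/3$, then
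\[
\frac{K_{\ii\nu}(z)}{|\Gamma(1+\ii\nu)|}=\frac{\sin\varphi}{\nu}\,(1+O(z^2)),\qquad \frac{-zK_{\ii\nu}'(z)}{|\Gamma(1+\ii\nu)|}=\cos\varphi+O(z).
\]
So $K_{\ii\nu_\pm}(x_\pm r/R)>0$ for $r\ge\sqrt R$. By Sturm comparison, the decaying solution $\tilde H$ has no zero there, and its logarithmic derivative lies between theirs. For the corresponding $w$ this gives $\theta(\sqrt R)=\pi/4+\nu\log x+O(\ep)$. For small $\ep$, the constants here and in \eqref{theta} do not depend on the range of $x$. The two values of $\theta$ therefore agree for some $x\asymp1$.

The same formulas give the following bounds. On $[0,\sqrt R]$ we have $|w|\le C\ep\log(2+r)/(1+r)$ and $H\asymp1$. On $[\sqrt R,R]$ we have $c/r\le w\le C/(\ep r)$ and $c\ep\le H\le C$. On $[R,\infty)$ we have $\ep w\asymp1/R$. Since $1/\ep\asymp\log\ell$ for $r\ge\sqrt R$, these bounds and \eqref{theta} prove (i).

In (ii) the equation is $(\mu y)'=\mu(h-\chi)$. Hence $\chi=\int\mu h/\int\mu=O(R^{-a}\log^2R)\|h\|_a$. We have $\mu(t)/\mu(r)\le C(t/r)\log^2(2+r)$ for $t\le r\le R$, and $\mu(t)/\mu(r)\le C(t/r)e^{-c(t-r)/R}$ for $R\le r\le t$. Integrating from $0$ in the first case and from $\infty$ in the second, we obtain $|y|\le C\ell^{1-a}\log^4(2+\ell)\|h\|_a$. \qed

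\section{The gap: proof of Theorem \ref{thm:gap}}\label{sec:gap}

The proof rests on an alternative. A spiral which moves away from $f_0$ must pass close to $A=0$. From there it follows the wave trains with $f<f_E$ while its flux increases, and it cannot get past the maximum of $I$ unless $v_\infty\ge k_E-o(1)$. A spiral which stays close to $f_0$ is shown to lie in the ball of Section \ref{sec:exist}.

In this section we consider a sequence of spirals with $q\to0$ and $k:=v_\infty\in[0,k_E]$, and we pass to subsequences freely. Let $\Pi(x)=\Phi(1)-\Phi(x)$, so that $\Pi\asymp(1-x)^2$ on $[0,1]$. We use a variant of the Pohozaev function of the real equation (compare \cite{BMR}):
\[
E=r^2f'^2+(r^2f^2v^2+n^2)(1-f^2)-r^2\Pi(f)=r^2|A'|^2-j^2+n^2(1-f^2)-r^2\Pi(f).
\]
We have $E(0)=n^2$. From \eqref{eqA}, $j\ge0$ and $W(f)\le C(1-f)$ we get
\begin{equation}\label{poh}
E'=-2r\Pi(f)+2qrjW(f)(1-f^2)\le-2r\Pi(f)(1-Cqj).
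\end{equation}
The following two lemmas are proved at the end of the section.

\begin{lemma}\label{lem:small}
Given $c_0,\delta>0$ there are $M,\eta>0$ with the following property. If $a\ge1$, $E(a)\le-c_0a^2$, $q\le\eta$ and $qj\le\eta$ on $[a,Ma]$, then $B/r\le\delta$ at some point of $[a,Ma]$.
\end{lemma}

\begin{lemma}\label{lem:fold}
Suppose that $B(r_0)/r_0\le e^{-\Lambda}$ at some $r_0\ge1/q$, where $\Lambda\to\infty$ and $\Lambda\le L$. Then eventually $k\ge k_E-C/\Lambda$.
\end{lemma}

They are linked by a consequence of \eqref{gron}: there is $\delta_0>0$ such that
\begin{equation}\label{link}
1\le r_0\le1/q,\quad B(r_0)/r_0\le\delta_0\quad\Longrightarrow\quad qB(1/q)\le C\sqrt{qr_0}\,B(r_0)/r_0 .
\end{equation}
Indeed, $(\log(B/r))'\le Cq+Cr^{-2}-1/(2r)$ as long as $B/r$, and hence $f$, is small.

Suppose that Theorem \ref{thm:gap} is false. By Lemma \ref{lem:basic} there is then a sequence as above, with $(k_E-k)L\to\infty$, none of whose members belongs to the flat family.

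\subsection{The core}
The functions $A$ converge locally to a real solution $A_*$ of \eqref{eqA} with $q=0$, and $|A_*|\le f_0$. By \eqref{poh}, $E$ converges to $E_*=n^2-2\int_0^rt\,\Pi(|A_*|)\,dt$. For $f_0$ itself $E$ tends to zero at infinity, so $2\int_0^\infty t\,\Pi(f_0)\,dt=n^2$.

If $|A_*|\not\equiv f_0$, it follows that $E_*(a)<0$ for some $a\ge1$. Lemma \ref{lem:small} and \eqref{link} give $qB(1/q)\le C\sqrt q$. Lemma \ref{lem:fold} with $\Lambda=L/3$ then contradicts $(k_E-k)L\to\infty$. Hence $A_*=f_0$.

Let $\sigma=\Omega-\omega(1)\asymp k^2$. By \eqref{idj},
\begin{equation}\label{jint}
\frac jq+\frac{\sigma r^2}2\le C\int_0^rt(1-f)\,dt .
\end{equation}
Since $j\ge0$, letting $q\to0$ and then $r\to\infty$ shows that $k\to0$. Consequently $v/q\to v_0$ locally uniformly.

\subsection{A Riccati inequality}
Choose $\beta_0>0$ with $\omega(x)-\omega(1)\ge\beta_0\lambda(x)$ on $[0,1]$, and let $Z=j+q\beta_0rff'$. We have $(rff')'=r|A'|^2+n^2f^2/r-rf^2\lambda(f)$ and $Z^2\le2r^2|A'|^2$. So, with $c_1=\beta_0/2$,
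\[
Z'\ge qr(\beta_0|A'|^2-\sigma)\ge q(c_1Z^2/r-\sigma r).
\]
A positive solution of $z'\ge qc_1z^2/r$ blows up at a finite radius. If $k=0$ this applies to $Z$, so $k>0$.

Let $\mathcal K=K_1/K_0$. This function is decreasing, $\mathcal K(z)\le C(1+1/z)$, and $z\mathcal K(z)\to0$ as $z\to0$. The function $\bar Z=r\sqrt{\sigma/c_1}\,\mathcal K(q\sqrt{c_1\sigma}\,r)$ solves $\bar Z'=q(c_1\bar Z^2/r-\sigma r)$. The same blow-up argument applied to $Z-\bar Z$ gives $Z\le\bar Z$. Therefore
\begin{equation}\label{ricc}
J+q\beta_0ff'\le Ck\,\mathcal K(cqkr)\qquad\text{for all }r>0.
\end{equation}

\subsection{The intermediate region}
Let $r_1$ be the first zero of $E$ in $[0,q^{-2}]$, or $r_1=q^{-2}$ if there is none. Since $E_*>0$, we have $r_1\to\infty$. Fix a large $b$. As long as $b\le r\le r_1$ and $qj$ remains small, \eqref{poh} gives $\int_b^rt\,\Pi(f)\,dt\le E(b)$. By \eqref{jint} and the Cauchy--Schwarz inequality,
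\[
j/q+\sigma r^2/2\le C\big(b^2+r\sqrt{E(b)}\big).
\]
Now $r_1\le q^{-2}$, $E(b)\to E_*(b)$, and $E_*(b)$ is arbitrarily small for large $b$. So $qj$ does remain small up to $r_1$. Using also $|f'|\le C$, we conclude that
\begin{equation}\label{mid}
k^2r_1\to0,\qquad f-f_0\to0\ \text{ and }\ v/q-v_0\to0\ \text{ uniformly on }[0,r_1].
\end{equation}

We claim that $q^2r_1\ge c$. Suppose that $q^2r_1\to0$. Then $E(r_1)=0$ and $qkr_1\to0$. By \eqref{ricc}, $qj\to0$ uniformly on $[0,Mr_1]$ for every $M$. Thus, on $[r_1,3r_1]$,
\[
e(r):=-E(r)\ge\int_{r_1}^rt\,\Pi(f)\,dt\ge0 .
\]
Put $g=1-f^2>0$. The inequality $E\le0$ reads $f'^2+(f^2v^2+n^2r^{-2})g\le\Pi(f)=dg^2/4+O(g^3)$. It implies $g\ge cr^{-2}$ and
\begin{equation}\label{subh}
g''+g'/r=2f^2\lambda(f)-2|A'|^2-2n^2f^2r^{-2}\ge\tfrac d2g-Cg^2 .
\end{equation}
If $g$ stayed below a small constant on $[r_1,2r_1]$, the maximum principle would give $g(3r_1/2)\le Ce^{-cr_1}$, contradicting $g\ge cr^{-2}$. So $g\ge c$ somewhere in $[r_1,2r_1]$, and $e\ge cr_1$ on $[2r_1,3r_1]$. For $r$ in the latter interval, we integrate \eqref{subh} against $t\,dt$ and use $\sqrt{e(t)}\le Ctg(t)$:
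\[
\int_{2r_1}^r\sqrt e\,dt\le C\int_{2r_1}^rtg\,dt\le Cr_1+C\int_{2r_1}^rt\,\Pi(f)\,dt\le Ce(r).
\]
The square root of the left-hand side therefore has derivative at least $c$, and so $e(3r_1)\ge cr_1^2$. By Lemma \ref{lem:small} and \eqref{link}, $B/r\to0$ along some radii $r\ge1/q$. Lemma \ref{lem:fold} then gives $k\to k_E$, contrary to $k\to0$. This proves the claim.

\subsection{The far field}
By the claim and \eqref{mid}, $k=o(q)$. So the right-hand side of \eqref{ricc} is $o(q)$ uniformly for $r\ge r_1/2$. In that region $J=O(q)$ and $ff'\le o(1)$.

Consider a limit of translates $A(r+\cdot)$ with $r\ge r_1$. Up to a constant phase it is a real solution of $A''+\lambda(|A|)A=0$ on $\R$, with $|A|\le1$ nonincreasing. Its modulus has limits in $\{0,1\}$, and they coincide because $A'^2+\Phi(|A|)$ is conserved. So $|A|\equiv0$ or $|A|\equiv1$. Since $f$ is continuous and $f(r_1)\to1$, we get $f\to1$ and $f'\to0$ uniformly on $[r_1,\infty)$. Then \eqref{ricc} gives $v=o(q)$ there.

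We now return to the notation of Section \ref{sec:flat}. We have shown that $u\to0$ and $v/q\to v_0$ uniformly on $[0,\infty)$. By \eqref{quot} and gradient estimates, also $u'\to0$ uniformly. Hence $u=u[w]$ and $w/q\to v_0$ uniformly. Fix a large $M$, and let $\tau\ge0$ be the least number such that
\[
|w|\le M\ep\ell^{-3/4}+\tau .
\]
Then $\tau=o(\ep)$. Suppose that $\tau>0$. By \eqref{ubound} and Young's inequality,
\[
|N|\le\ell^{-9/4}+\tau_1^2,\qquad\text{where }\tau_1^2=C\tau^3/\ep,\quad\text{so that }\tau_1=o(\tau).
\]
Lemma \ref{lem:ric}(iii), applied to $N$ and its truncation at $\pm\ell^{-9/4}$, gives $k\asymp\sqrt\kappa\le C(\ep R)^{-1}+\tau_1$.

Let $r_*=\min(\ep^{-9},1/(2\ep\tau_1))$. On $[0,r_*]$ we have $\D w\le\ep(w^2+C(1+r)^{-2}+\tau_1^2)$. For a large $C_1$ independent of $M$, the function $\ep\big(C_1(1+r)^{-7/8}+\tau_1^2r\big)$ satisfies the opposite strict inequality there. Hence $w\le C_1\ep\ell^{-3/4}+\tau_1$ on $[0,r_*]$. For $r\ge r_*$, \eqref{ricc} gives
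\[
w\le C\big(k+(\ep r)^{-1}+\ep r^{-3}+\ep|u'|\big),\qquad\text{and}\quad (\ep r)^{-1}\le\ep r^{-7/9}+2\tau_1 .
\]
Finally, $w\ge-\ep|u'|$ everywhere, because $v\ge0$. Together with \eqref{ubound}, these bounds give $|w|\le C\ep\ell^{-3/4}+o(\tau)$ with $C$ independent of $M$. For $M\ge C$ this contradicts the minimality of $\tau$.

So $\tau=0$, and by Section \ref{sec:exist} the spiral belongs to the flat family. This contradiction proves Theorem \ref{thm:gap}.

\subsection{Proof of Lemma \ref{lem:small}}
By \eqref{poh}, on $[a,Ma]$ we have
\[
(E/r^2)'\le-2r^{-1}(1-f^2)|A'|^2+C\eta/r .
\]
Take $C\eta\log M\le c_0/2$. Then $-\Pi(f)\le E/r^2\le-c_0/2$, so $f\le1-c$ and $\int_a^{Ma}|A'|^2\,dr/r\le C$, with constants independent of $M$. Hence $\int|A'|^2\le C/\log M$ on some unit interval in $[\sqrt Ma,Ma]$. Testing \eqref{eqA} against a bump function on this interval, and using $\lambda(f)\ge c$, we find $f\le C(\log M)^{-1/2}+C\eta$ there. It suffices to take $M$ large and then $\eta$ small. \qed

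\subsection{Proof of Lemma \ref{lem:fold}}
We regard \eqref{eqA} as a slowly perturbed central force problem with angular momentum $J$, a point of view used in \cite{KH2}. Suppose that $k\le k_E-M/\Lambda$, where $M$ is a large constant. Then
\begin{equation}\label{Wlow}
f_\infty\ge f_E+cM/\Lambda,\qquad W(x)\ge c(f_\infty-x)\quad\text{for }0\le x\le f_\infty .
\end{equation}
Fix a small $\delta>0$, and let $r_1>r_0$ now denote the first radius where $B/r=\delta^2$. By \eqref{gron}, $q(r_1-r_0)\ge2c_2\Lambda$ for some $c_2>0$. We work on $r\ge r_0':=r_1-c_2\Lambda/q$, where $s\ge c_2\Lambda$.

\emph{The excess energy.} While $J<I(f_E)$, define $x=x(r)\in[0,f_E)$ by $I(x)=J$, and put
\[
\G=\frac Br-\Psi(x)=\Big(f'+\frac f{2r}\Big)^2+2\int_x^f\frac{I(t)^2-I(x)^2}{t^3}\,dt .
\]
Consider an interval starting at $r_0'$, of length $O(\Lambda/q)$, on which $f\le(x+f_E)/2$ and $S(x)\ge1/\Lambda$. Since $(I^2)'=t^3S$ and $S(t)\asymp f_E-t$ on $[0,f_E]$, we have there
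\begin{equation}\label{coer}
\G\ge cS(x)(f-x)^2 .
\end{equation}
Let $m=\max(f,x)$ and $G=\big(4W(x)\sqrt{\lambda(x)}+x\lambda'(x)/s\big)/S(x)$. By \eqref{Wlow}, $G\asymp W(x)/S(x)\ge c$. We use \eqref{idj}--\eqref{idrho} and $\Psi'/I'=2\sqrt\lambda$, and expand around $f=x$:
\begin{align*}
\G'&=-\G/r+\tfrac12qGS(x)(x^2-f^2)+O\big(qm(f-x)^2+q^2\big),\\
(\rho'/2r)'&=\G+\tfrac12S(x)(x^2-f^2)+O\big(m(f-x)^2+q\big).
\end{align*}
Eliminating $x^2-f^2$ and using \eqref{coer}, we obtain
\[
\G'\le qG\big(Cm/S(x)-1\big)\G+qG\,(\rho'/2r)'+Cq^2G .
\]
Since $j$ is increasing on the interval, $\sqrt J=\sqrt{j/r}$ has total variation $O(1)$. So $G$ and its total variation are $O(\Lambda^3)$. After an integration by parts, the last two terms contribute $O(q\Lambda^3)$ on any subinterval $[r',r'']$. Hence
\begin{equation}\label{exc}
\G(r'')\le\G(r')+\sqrt q+q\int_{r'}^{r''}G\big(Cm/S(x)-1\big)\G\,dr .
\end{equation}

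\emph{Small amplitude.} On $[r_0',r_1]$ we have $m\le C\delta$, so the integrand in \eqref{exc} is at most $-c\G$. It follows that $\G(r+1/q)\le\G(r)/(1+c)+\sqrt q$ there. As $\Lambda\le L$, iteration gives $\G(r_1)\le e^{-c\Lambda}$. In particular $x(r_1)\ge c\delta$.

\emph{Approach to $f_E$.} We continue from $r_1$ as long as $S(x)\ge1/\Lambda$ and $\G\le\Lambda^{-5}$. By \eqref{coer}, $|f-x|\le C\Lambda^{-2}$, so the inequality $f\le(x+f_E)/2$ persists. Moreover $dJ/ds=f^2W(f)-J/s\ge cW(x)$, and so $dx/ds\ge cG\ge c$. This stage therefore has length $O(1/q)$, and \eqref{exc} yields
\[
\G\le\big(\G(r_1)+\sqrt q\big)\exp\Big(C\int\frac{dx}{S(x)}\Big)\le\Lambda^Ce^{-c\Lambda}.
\]
Thus we reach a radius $r_2$ where $S(x)=1/\Lambda$. There $J\ge I(f_E)-C_1\Lambda^{-2}$.

\emph{Beyond the maximum of $I$.} Let $r\ge r_2$ satisfy $J(r)\ge I(f_E)-C_1\Lambda^{-2}$. Since $|J'|\le Cq$, the same holds with $2C_1$ within a distance $2\Lambda$ of $r$. In that range \eqref{eqf} gives
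\[
f''+f'/r\ge\big(J^2-I(f)^2\big)/f^3\ge\Lambda^{-2}\qquad\text{wherever }f\ge f_E+C_2/\Lambda ,
\]
with $C_2$ independent of $M$. If $f(r)\ge f_E+C_2/\Lambda$, then on a side of $r$ towards which $f$ does not decrease, $f$ exceeds $1$ within a distance $2\Lambda$. This is impossible, so $f(r)<f_E+C_2/\Lambda$. Also $f\ge cJ\ge c$ by Lemma \ref{lem:basic}. For $M$ large, \eqref{Wlow} now gives $dJ/ds\ge1/\Lambda$ at $r$. Hence $J$ grows without bound after $r_2$, a contradiction. \qed

\section{The second family: proof of Theorem \ref{thm:second}}\label{sec:second}

We match two solutions at the radius where $J=J_*:=I(f_E/2)$. The first is a regular solution of small amplitude. It starts as a standing wave and turns into an outgoing wave train with a small residual oscillation. The second converges at infinity and, followed inwards, turns a corner near $f=f_E$. In the language of \cite{SW} this corner lies next to a folded node, but we use no result from that theory. The corner creates an oscillation of size $q^{7/6}$. Equality of the two sizes fixes the radius of the corner, and with it the wavenumber. Equality of the two phases can be achieved in many ways.

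\subsection{Parameters and variables}
The corner is described by the equation
\begin{equation}\label{inner}
\dddot y+y\dot y=y-a,\qquad a\ge0 .
\end{equation}
The equilibrium $y=a$ is hyperbolic and has a one-dimensional unstable manifold. Let $y_a(t)$ be the branch on which $y>a$.

\begin{lemma}\label{lem:inner}
The function $y_a$ increases from $a$ to $\infty$, with $\dot y_a>0$. Put $p=\dot y-1+a/y$, and let $\W(a,T)$ be the value of $\W=p^2+\ddot y^2/y$ at the time when $y_a=T$. Given $\delta>0$, for every large $T$ there is $a_*\in(0,\delta T]$ such that
\[
T^{-5/4}\le\W(a,T)\le\delta^2\ \text{ for }0\le a\le a_*,\qquad \W(0,T)\ge c/T,\qquad\W(a_*,T)=T^{-5/4}.
\]
\end{lemma}

We choose first $\delta$ small, then $T$ large, and then $q$ small. Constants are independent of $T$ unless they are written $C_T$. Put
\[
W_0=\omega(0)-\omega(f_E)>0,\qquad b=-2k_Ef_E\,\omega'(f_E)>0,\qquad h=(bq)^{1/3}.
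\]
Our three parameters range over the box
\begin{equation}\label{box}
\frac{L}{2W_0}\le s_e\le\frac{2L}{W_0},\qquad q^{1/4}\le\alpha^2\le q^{1/8},\qquad0\le a\le a_* ,
\end{equation}
and all estimates are uniform on it. We define $f_e$ near $f_E$ by $S(f_e)=ah^2$, and we set
\begin{equation}\label{Om}
\Omega=\omega(f_e)-\sqrt{\lambda(f_e)}/s_e=\omega(f_E)+O(1/L).
\end{equation}

From now on $S$ stands for $S(f)$. Identities \eqref{idB} and \eqref{idrho} give
\begin{gather}
\rho'''+S\rho'=4qW(f)j+f\lambda'(f)\rho/r+4n_*(\rho'/r^2-\rho/r^3),\label{third}\\
v^2-\lambda(f)=\frac{\rho''}{2\rho}-\frac{\rho'^2}{4\rho^2}-\frac{n_*}{r^2}.\label{constr}
\end{gather}
Where $S>0$, we define the following functions of $(r,\rho,j)$ and the operator $\mathsf D$:
\[
G=\frac{4W(f)v+f\lambda'(f)/s}{S},\qquad g_1=q\rho G,\qquad \mathsf D=\partial_r+g_1\partial_\rho+qW\rho\,\partial_j,\qquad g_2=\mathsf Dg_1 .
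\]
The residual oscillation is measured by
\[
P=\rho'-g_1,\qquad Q=\rho''-g_2,\qquad\zeta=\big(Q/\sqrt S+\ii P\big)/\rho .
\]

\begin{proposition}\label{prop:fw}
The regular solution of amplitude $\alpha$ has $f,v>0$ until it first reaches $J=J_*$. The values $s_+,\zeta_+$ at that point depend continuously on $(\alpha,\Omega)$. For a continuous choice of the argument,
\[
W_0s_+=\log\frac L{q\alpha^2}+O(1),\qquad\log|\zeta_+|=-W_0s_++O(1),\qquad q\arg\zeta_+=2s_++O(1).
\]
\end{proposition}

\begin{proposition}\label{prop:bw}
There is a solution with $f,v>0$ on an interval $s\ge s_-$, which satisfies the condition at infinity in \eqref{bc} with $f_\infty=f_E+O(1/L)$, and has $J=J_*$ at $s_-$. The values $s_-,\zeta_-$ at that point depend continuously on $(s_e,a)$. For a continuous choice of the argument,
\[
s_-=s_e+O(1),\qquad|\zeta_-|\asymp q^{7/6}T^{1/4}\W(a,T)^{1/2},\qquad q\arg\zeta_-=O(1).
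\]
\end{proposition}

The proofs also show that $f=f_E/2+o(1)$ at both matching points. Moreover, $\arg\zeta_-$ is obtained by continuation from the first radius $r_T$ where $S=Th^2$, and $|\arg\zeta(r_T)|\le C_T$.

\subsection{Matching}
Suppose that $s_+=s_-$ and $\zeta_+=\zeta_-$. With $r,J,\zeta$ fixed, \eqref{constr} is an equation for $f$. Its left-hand side $(J_*^2-I(f)^2)/f^4$ has a simple zero at $f_E/2$, and its right-hand side is $o(1)$ in $C^1$ near that point. So the two solutions have the same $f$, hence the same $(f,f',v)$, and together they form a spiral.

On the box \eqref{box} consider
\[
\Theta_1=s_--s_+,\qquad\Theta_2=\log|\zeta_+/\zeta_-|,\qquad\Theta_3=q(\arg\zeta_+-\arg\zeta_-)+2\Theta_2/W_0 .
\]
Since $9/8-o(1)\le W_0s_+/L\le5/4+o(1)$, the function $\Theta_1$ has opposite signs on the two faces where $s_e$ is extreme. Since $9/8<7/6<5/4$, the function $\Theta_2$ has opposite signs on the two faces where $\alpha$ is extreme. Finally,
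\[
W_0\Theta_3=\tfrac73L-\tfrac12\log T-\log\W(a,T)+O(1).
\]
By Lemma \ref{lem:inner}, the minimum of $\Theta_3$ on the face $a=a_*$ exceeds its maximum on the face $a=0$ by at least $(\log T)/(4W_0)-C$. We fix $T$ so that this number is larger than $7$.

By the Poincar\'e--Miranda theorem, $(\Theta_1,\Theta_2,\Theta_3-2\pi qm)$ has a zero for at least $1/q$ integers $m$. Each zero gives a spiral. The spiral determines $\arg\zeta_+$, and it determines $\arg\zeta_-$ up to an error $C_T$. So it arises for a bounded number of $m$, and we obtain at least $c/q$ distinct spirals.

At each zero $W_0s_e=\frac76L+O(1)$. By \eqref{Om} and the relations $\Omega=\omega(f_\infty)$ and $v_\infty^2=\lambda(f_\infty)$,
\[
v_\infty=k_E-\frac{\lambda'(f_E)}{2\omega'(f_E)\,s_e}+O(L^{-2})=k_E-\frac{c_*}L+O(L^{-2}).
\]
This proves Theorem \ref{thm:second}. It remains to prove Lemma \ref{lem:inner} and the two propositions.

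\subsection{Proof of Lemma \ref{lem:inner}}
The function
\[
\ddot y^2+y\dot y^2-2(y-a)\dot y=y\W-(y-a)^2/y
\]
vanishes at $t=-\infty$ and has derivative $\dot y^2(\dot y-2)$. Near $t=-\infty$ it is therefore negative. As long as it is negative, $0<\dot y<2$, so it keeps decreasing. Hence $0<\dot y<2$ and $\W<1$ for all $t$. Also $(y-a)\dot y$ is eventually bounded below, so $y\to\infty$.

Since $\dddot y=-yp$, we have
\begin{equation}\label{dW}
\frac{d\W}{dy}=-\frac{\ddot y^2+2ap}{y^2}.
\end{equation}
As $|p|<1$, the function $\W+2a/y\le3$ is decreasing, and $\int\ddot y^2y^{-2}dy\le3$. Using $p\le\dot y$ and $|\ddot y|\le\sqrt y$, we also get
\[
\frac d{dy}\Big(\frac{p\dot y\ddot y}{y^2}\Big)\le\frac{2\ddot y^2}{y^2}-\frac{p^2}y+Cy^{-5/2}.
\]
It follows that $\int_{1+a}^\infty(\W+2a/y)\,dy/y\le C$, uniformly in $a$. By monotonicity, $\W(a,T)\le C/\log(T/(1+a))$. So there is $\delta'\in(0,\delta]$ such that $\W(a,T)\le\delta^2$ for $a\le\delta'T$ and $T$ large.

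For $a=0$, \eqref{dW} gives $d(y\W)/dy=p^2\not\equiv0$, so $\W(0,T)\ge c/T$. For $a>0$ we have $\W\to0$ as $t\to-\infty$, and $\dot\W\le2a\dddot y\dot y/y^3$. Integration by parts gives
\[
\W\le\frac{2a\ddot y\dot y}{y^3}+6a\int_{-\infty}^t\frac{\ddot y\dot y^2}{y^4}\,dt\le Ca^{-3/2}.
\]
Thus $\W(\delta'T,T)<T^{-5/4}<\W(0,T)$ for large $T$. We take for $a_*$ the first $a$ with $\W(a,T)=T^{-5/4}$. \qed

\subsection{The equation for the oscillation}
We have
\[
\mathsf Df=\tfrac12qf(G-1/s),\qquad\mathsf Dv=q(W-Gv),\qquad\rho\,\partial_\rho f=f/2,\qquad\rho\,\partial_\rho v=-v .
\]
Suppose that $s\ge1$, $|\zeta|\le1$, and that $v$ and $G$ are bounded. The derivatives of $G$ of order $m$ in $(f,v,s)$ are then $O(S^{-m})$. So $g_2=O(q^2\rho/S)$, $\partial_\rho g_2=O(q^2/S^2)$ and $\mathsf Dg_2=O(q^3\rho/S^2)$. Along a solution $d/dr=\mathsf D+P\partial_\rho$. From \eqref{third} and \eqref{constr} we therefore obtain
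\begin{equation}\label{PQ}
\begin{gathered}
P'=Q-\frac{qf}{2S}\big(4\omega'(f)v-GS'(f)+O(1/s)\big)P,\\
Q'=-SP+O\big(q^2S^{-2}(|P|+q\rho)\big),\qquad v^2=\lambda(f)+O(|\zeta|+q^2/S).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:osc}
Given $S_0>0$, there are $\delta_1,s_1>0$ with the following property. Suppose that $S\ge S_0$, $s\ge s_1$, $0<v\le2$ and $q^{3/2}\le|\zeta|\le\delta_1$ on an interval of length at most $L^2/q$. Then, on this interval,
\[
v=\sqrt{\lambda(f)}+O(|\zeta|),\quad\frac{d\log J}{ds}\asymp1,\quad\int f\,ds\le C,\quad(\arg\zeta)'=2+O(f+q^{3/2}),
\]
and $\rho|\zeta|$ varies by at most a constant factor.
\end{lemma}

\begin{proof}
The first and fourth assertions follow from \eqref{PQ}, since $\sqrt S=2+O(f)$ and $f'=O(f)$. The second follows from $d\log J/ds=W/v-1/s$, and it implies the third because $f\asymp\sqrt J$.

For the last assertion, let $\Sigma=S\circ\Psi^{-1}$ on $[0,\Psi(f_E))$, and put
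\[
\psi=\Psi(f)+\frac Q{2r},\qquad\mathcal E=P^2+2\int_0^Q\frac{t\,dt}{\Sigma(\psi-t/(2r))} .
\]
The argument of $\Sigma$ is $\Psi(f)(1+O(|\zeta|))$, and it equals $\Psi(f)$ at $t=Q$. So $\mathcal E\asymp\rho^2|\zeta|^2$, and $\Sigma'=O(1/f)$ on the range of integration. Next,
\[
2r\psi'=S\,(g_1-\rho/r)+(Q'+SP)-Q/r=O(q\rho),
\]
that is, $\psi'=O(qf^2)$. Therefore
\[
\mathcal E'=2PP'+2QQ'/S+O(qfQ^2)=O(qf+q^{3/2})\,\mathcal E ,
\]
and the coefficient on the right has a bounded integral.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fw}}
On bounded intervals $A/\alpha$ converges to a multiple of the Bessel function of order $n$. For this limit, $|Y|^2+|Y'|^2$ tends to some $B_0>0$ as $r\to\infty$.

Fix a large $s_0$. By \eqref{gron}, $B=O(\alpha^2)$ and $f=O(\alpha r^{-1/2})$ on $[1,s_0/q]$. There $W(f)=W_0+o(1)$, and \eqref{idrho} gives
\[
\rho=B/2-\rho''/4+O\big((f+r^{-2})B\big).
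\]
We insert this in \eqref{idj}, note that $q\int\rho''\,dr=O(q\alpha^2)$, and integrate together with \eqref{idB}. With errors $o(1)+O(1/r)$, the result is
\[
B/\alpha^2\simeq B_0\cosh W_0s,\qquad 2j/\alpha^2\simeq B_0\sinh W_0s,\qquad \frac{\rho'^2+\rho''^2/4}{\alpha^4}\simeq\frac{B^2-4j^2}{\alpha^4}\simeq B_0^2 .
\]
The last relation uses $\rho'^2/4+j^2=\rho|Y'|^2$. So $|\rho''/2+\ii\rho'|\asymp\alpha^2$ on $[r_0,s_0/q]$ for a fixed $r_0$. The argument of $\rho''/2+\ii\rho'$ converges at $r_0$, and by \eqref{third} its derivative is bounded. At $s=s_0$ we have
\[
\rho\zeta=\rho''/2+\ii\rho'+o(\alpha^2),\qquad\rho\asymp\alpha^2e^{W_0s_0},\qquad v=1+O(e^{-W_0s_0}),
\]
with constants independent of $s_0$ once $q$ is small. This fixes a continuous $\arg\zeta=O(1/q)$ at $s_0$.

We now continue as long as $J\le J_*$ and the hypotheses of Lemma \ref{lem:osc} hold with $S_0=S(2f_E/3)$. Then $J$ grows exponentially in $s$, so $s=O(L)$. Also $|\zeta|\asymp\alpha^2/j$, whence
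\[
cq^{5/4}/L\le|\zeta|\le Ce^{-W_0s_0}e^{-c(s-s_0)},\qquad J=I(f)(1+O(|\zeta|)).
\]
For $s_0$ large, these bounds and the formula for $v$ keep the hypotheses strictly satisfied. So $J$ reaches $J_*$, and does so transversally. Integrating $d\log j/ds=W/v=W_0+O(f+|\zeta|+1/L)$, we get $\log(j/\alpha^2)=W_0s+O(1)$. As $j=J_*s_+/q$ at the end point, the first two estimates follow. The third follows by integrating $(\arg\zeta)'$. \qed

\subsection{Proof of Proposition \ref{prop:bw}}

\subsubsection{From infinity to the corner}
We write the system as
\[
f''+\frac{f'}r=\frac{n^2f}{r^2}+\frac{J^2-I(f)^2}{f^3},\qquad J'=qf^2W(f)-\frac Jr .
\]
For $r\ge r_e:=s_e/q$, define $\bar f$ near $f_E$ by $W(\bar f)=\sqrt{\lambda(\bar f)}/s$. Then $\bar f(r_e)=f_e$, $\bar f=f_E+O(1/L)$ and $d\bar f/ds\asymp s^{-2}$. Let
\[
\varkappa=-S'(f_E)>0,\qquad D=h^2+|S(\bar f)|,\qquad\theta=S(\bar f)/D,\qquad\eta=bqD^{-3/2}=(1-|\theta|)^{3/2}.
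\]
We introduce the time $\tau=\int_{r_e}^r\sqrt D\,dr$ and the variables
\[
z_1=-\frac{\varkappa(f-\bar f)}D,\qquad z_2=-\frac{\varkappa f'}{D^{3/2}},\qquad z_3=-\frac{2k_E\varkappa}{f_E}\,\frac{J-I(\bar f)}{D^2}.
\]
We have $h^2\le D\le C/L$, $|\bar f'|+|D'|\le Cq/s^2$ and $I'(\bar f)=O(D)$. Taylor expansion therefore gives
\begin{equation}\label{zsys}
\frac{dz}{d\tau}=\big(z_2,\ -\theta z_1+z_3-\tfrac12z_1^2,\ -\eta z_1\big)+(e_1,e_2,\eta e_3).
\end{equation}
Here $e(\tau,z)$ and its $z$-derivatives tend to zero with $q$, uniformly for bounded $z$. For fixed $q$, also $e(\tau,0)\to0$ as $\tau\to\infty$. The coefficient $\theta$ decreases from $a/(1+a)$, and $d\theta/d\tau\to0$ uniformly as $q\to0$.

The linear part of \eqref{zsys} has characteristic polynomial $\xi^3+\theta\xi+\eta$. For $\eta>0$ it has one negative root, whose eigenvector has $z_1\ne0$, and two roots with positive real part. We claim that bounded solutions of the linear system with forcing $(\phi_1,\phi_2,\eta\phi_3)$ satisfy
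\begin{equation}\label{apriori}
\sup|z|\le C_T\big(|z_1(0)|+\sup|\phi|\big).
\end{equation}
If not, there is a sequence with $q\to0$, $\sup|z|=1$, $|z(\tau_0)|\ge1/2$ and data tending to zero. There are two cases.
\begin{itemize}
\item If $\theta(\tau_0)$ stays away from $-1$, the translates by $\tau_0$ converge to a nonzero bounded solution of a constant hyperbolic system. It is defined either on $\R$, or on a half-line with $z_1=0$ at the end point. Both are impossible.
\item If $\theta(\tau_0)\to-1$, then $\tau_0\to\infty$, and all limits of later translates are bounded solutions on $\R$ of the system with $\theta=-1$, $\eta=0$. So $z_2$ and $z_1+z_3$ tend to zero uniformly on $[\tau_0,\infty)$. Then $|z_3(\tau_0)|\ge1/4$ and $dz_3/d\tau=\eta(z_3+o(1))$. Since $\inf\eta>0$ for fixed $q$, the function $z_3$ is unbounded.
\end{itemize}
This proves \eqref{apriori}.

For fixed $q$, the linear part converges to a hyperbolic matrix with one stable direction. So the bounded solutions of the forced system form an affine line, and they tend to zero if $\phi$ does. By \eqref{apriori}, $z_1(0)$ is a coordinate on this line. Fix $z_*>0$, small in terms of $T$. The contraction principle gives a unique solution of \eqref{zsys} with $z_1(0)=z_*$ and $\sup|z|\le2C_Tz_*$, and it tends to zero at infinity. By uniqueness it depends continuously on $(s_e,a)$. Along it $(f,v)$ stays within $O(1/L)$ of $(f_E,k_E)$, and the condition at infinity holds.

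As $q\to0$, this solution converges on bounded intervals to a small bounded solution of \eqref{zsys} with $e=0$ and with $\theta$ frozen at $\tau=0$. The limit lies on the stable manifold. The substitution $y=a+(1+a)z_1$, $t=-\tau/\sqrt{1+a}$ turns it into $y_a$. For $r<r_e$ we use the same scaling with $\bar f$ and $D$ frozen. By continuous dependence, for bounded $t$,
\begin{equation}\label{conv}
h^{-2}S\big(f(r_e-t/h)\big)-y_a(t)\to0\ \text{ in }C^2,\qquad |J-I(f_E)|\le C_Th^4 .
\end{equation}
Let $r_T<r_e$ be the radius in this range where $S=Th^2$.

\subsubsection{Leaving the corner}
We have $SG=4(Wv-\lambda/s)+S/s$, and $Wv-\lambda/s$ vanishes at $(f,v,s)=(f_e,\sqrt{\lambda(f_e)},s_e)$. Suppose that
\begin{equation}\label{reg}
Th^2\le S\le\delta,\qquad|v-\sqrt{\lambda(f)}|\le S,\qquad|s-s_e|\le LS .
\end{equation}
Expanding around that point, we find
\begin{equation}\label{GE}
G=G_E(1-ah^2/S)+O(S+1/L),\qquad G_E=\frac{4k_E\omega'(f_E)}{S'(f_E)}=\frac{2b}{\varkappa f_E}.
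\end{equation}
By \eqref{conv}, the conditions \eqref{reg} hold at $r_T$, and
\[
\frac{\zeta(r_T)}{qG_E}=-\frac{\ddot y}{\sqrt y}+\ii p+O(T^{-3/2})+o(1).
\]
By Lemma \ref{lem:inner}, $|\zeta(r_T)|\asymp q\W(a,T)^{1/2}$, and $\zeta(r_T)$ has a continuous argument bounded by $C_T$.

We decrease $r$ from $r_T$ as long as \eqref{reg} holds and the quantity
\[
\mathsf e=S+\frac1L+\frac{ah^2}S+\frac{|\zeta|}q+\frac{q^2}{S^{3/2}|\zeta|}
\]
stays below a small constant $\mathsf e_0$, independent of $\delta$ and $T$. Initially $\mathsf e\le C\delta$. Note that $qS^{-3/2}\le\mathsf e^2$. By \eqref{PQ} and \eqref{GE},
\[
\frac{dS}{dr}=-bq(1+O(\mathsf e)),\qquad |P'-Q|+\frac{|Q'+SP|}{\sqrt S}\le\frac{C\mathsf eq}S\,\rho|\zeta| .
\]
Consider the action $\mathcal A=\sqrt SP^2+Q^2/\sqrt S=\sqrt S\rho^2|\zeta|^2$. These estimates give
\[
\mathcal A'=\frac{bq}{2S^{3/2}}(Q^2-SP^2)+O\Big(\frac{\mathsf eq}S\Big)\mathcal A,\qquad(PQ)'=Q^2-SP^2+O\Big(\frac{\mathsf eq}S\Big)\mathcal A .
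\]
So $\tilde{\mathcal A}=\mathcal A-\frac12bqS^{-3/2}PQ$ is comparable to $\mathcal A$, and
\begin{equation}\label{act}
|d\log\tilde{\mathcal A}/d\log S|\le C\mathsf e .
\end{equation}
Put $X=S/(Th^2)\ge1$. Since $\rho\asymp r_e$ and $\mathsf e_0$ is small, \eqref{act} gives $cX^{-3/8}\le|\zeta/\zeta(r_T)|\le CX^{-1/8}$. Therefore
\[
\mathsf e\le C\big(S+1/L+\delta X^{-1/8}\big).
\]
For small $\delta$ this is less than $\mathsf e_0$. Moreover $v-\sqrt{\lambda(f)}=o(S)$ by \eqref{PQ}, and $|s-s_e|\le C_TS$. So the solution can be continued up to $S=\delta$.

The last bound on $\mathsf e$ also gives $\int\mathsf e\,dS/S\le C$. By \eqref{act}, $\mathcal A$ varies by at most a constant factor. At $S=\delta$ we thus have
\[
|\zeta|\asymp|\zeta(r_T)|\,(Th^2)^{1/4}\asymp q^{7/6}T^{1/4}\W(a,T)^{1/2},
\]
with constants that now depend on the fixed number $\delta$. This stage has length $O(1/q)$, and $(\arg\zeta)'=O(1)$ on it.

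\subsubsection{Down to the matching point}
From $S=\delta$ we apply Lemma \ref{lem:osc} with $S_0=\delta/2$. As $s$ decreases, $J$ decreases exponentially, so it reaches $J_*$ transversally within a bounded interval of $s$. On the way $|\zeta|$ changes by a bounded factor and $J=I(f)(1+o(1))$, so the hypotheses of the lemma persist. Finally, $\arg\zeta$ changes by $O(1/q)$. \qed

\end{document}
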